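# A chromatic obstruction to right-angled Artin subgroups of $\mathrm{Out}(F_r)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Koberda proved that the right-angled Artin subgroups of a fixed mapping class group have defining graphs of bounded chromatic number. Their proof depends on the Nielsen–Thurston decomposition into disjoint subsurfaces, which has no direct counterpart for free groups. In this article we prove the corresponding statement for $\mathrm{Out}(F_r)$. In particular, for every $r$ there are graphs of arbitrarily large girth whose right-angled Artin groups do not embed in $\mathrm{Out}(F_r)$. We deduce this from a structure theorem: $\mathrm{Out}(F_r)$ is a finite union of sets on each of which having commuting powers is a transitive relation. Along the way we show that the graph of free and maximal cyclic splittings of $F_r$ has finite chromatic number.

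## 1. Introduction

Right-angled Artin subgroups are a useful test of the analogy between mapping class groups and outer automorphism groups of free groups. For a finite simple graph $\Gamma$, the group $A(\Gamma)$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. Every $A(\Gamma)$ embeds in some mapping class group and in some $\mathrm{Out}(F_r)$. It is much harder to say which ones embed once the target is fixed.

The rank of abelian subgroups bounds the size of a clique in $\Gamma$. For mapping class groups there is also a global obstruction.

**Theorem 1.1** (Kim–Koberda [KK]). *Suppose $\Sigma$ is an orientable surface of finite type and negative Euler characteristic. The graphs $\Gamma$ for which $A(\Gamma)$ embeds in $\mathrm{Mod}(\Sigma)$ have bounded chromatic number.*

Kim and Koberda embed $\Gamma$ in the clique graph of the curve graph. The curve graph has finite chromatic number by work of Bestvina, Bromberg, and Fujiwara [BBF]. Gaster, Greene, and Vlamis [GGV] later estimated this number, and Bering, Haffner, Ortiz, and Sanchez [BHOS] colored the analogous graph of spheres in a 3-manifold.

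For free groups, Taylor [Tay] embedded each $A(\Gamma)$ quasi-isometrically in $\mathrm{Out}(F_r)$, with $r$ depending on $\Gamma$. In the other direction, abelian subgroups of $\mathrm{Out}(F_r)$ have rank at most $2r-3$ [CV], and Horbez and Wade [HW] found the maximal number of factors in a direct product of nonabelian free subgroups. These bounds do not distinguish among graphs of girth at least five, whose groups contain neither $\mathbb Z^3$ nor $F_2\times F_2$ [Kam]. To our knowledge it has remained open whether Theorem 1.1 holds for $\mathrm{Out}(F_r)$, and even whether a single $\mathrm{Out}(F_r)$ contains all of these groups.

A coloring of spheres does not settle the matter. An outer automorphism need not preserve any sphere, and the supports of commuting automorphisms can overlap in complicated ways. We use limit trees in place of supports. Say that two group elements *have commuting powers* if some positive power of one commutes with some positive power of the other.

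**Theorem 1.2** (Main Theorem). *For every $r\ge2$ there is an $N$ such that $\mathrm{Out}(F_r)$ can be partitioned into $N$ sets, on each of which having commuting powers is a transitive relation. If $A(\Gamma)$ embeds in $\mathrm{Out}(F_r)$, then $\Gamma$ has chromatic number at most $(2r-3)N$. In particular, there are graphs of arbitrarily large girth whose right-angled Artin groups do not embed in $\mathrm{Out}(F_r)$.*

Section 2 collects facts about trees and sets up the bookkeeping for colorings. Section 3 does the same for outer automorphisms and their limit trees. Section 4 gives two examples showing what a coloring must accomplish. The plan is then to color automorphisms so that commuting automorphisms of the same color share a tree, and to use that tree to reduce the rank. Sections 5 and 6 find the colors for polynomial and exponential growth respectively. Section 7 carries out the induction.

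## 2. Trees and colorings

Throughout, $F=F_r$ with $r\geq 2$, and *bounded* means bounded in terms of $r$ when it refers to a number of colors. A *lift* of $\phi\in\mathrm{Out}(F)$ is a representative in $\mathrm{Aut}(F)$. We write $\mathrm{ad}_g$ for conjugation by $g$.

### 2.1. Very small trees and their stabilizers

An *$F$-tree* is a real tree $T$ with a minimal nontrivial isometric action of $F$. Our trees are very small, so they are determined by their length functions $\ell_T$ [CM]. A nonzero limit of very small length functions is very small [CL95]. Outer automorphisms act by $\ell_{T\phi}=\ell_T\circ\phi$. If $T\phi=\lambda T$, then each lift $\Phi$ is realized by a unique homothety $h_\Phi$ of ratio $\lambda$ satisfying $h_\Phi\, g=\Phi(g)\,h_\Phi$.

A *splitting* is a simplicial $F$-tree with one orbit of edges, whose edge stabilizers are trivial or maximal cyclic. In the first case it is *free*. Two trees are *compatible* if they have a common refinement. Compatibility is preserved under limits [GL17, Appendix A].

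**Lemma 2.1** (Bounded cancellation [BFH97, Lemma 3.1]). *Suppose $G$ is a marked metric graph, $T$ is very small, and $h:\widetilde G\to T$ is equivariant and Lipschitz. Then $h([x,y])$ lies within $\mathrm{Lip}(h)\,\mathrm{vol}(G)$ of $[h(x),h(y)]$.*

**Lemma 2.2.** *If $T$ is very small and $T\phi=\lambda T$ with $\lambda\ne1$, then $T$ has trivial arc stabilizers.*

*Proof.* Take $h$ as in Lemma 2.1, with cancellation constant $B$. It is onto, by minimality. Suppose $g\neq1$ fixes $h(x)$. The segment $[x,gx]$ contains a fundamental domain of the axis of $g$, so the whole axis maps into the $B$-ball about $h(x)$. Thus the fixed set of any nontrivial element has diameter at most $2B$. The homotheties $h_\Phi^{\pm1}$ permute these fixed sets, so each has diameter zero. ∎

Suppose $T$ has trivial arc stabilizers. Let $F_p$ be the stabilizer of a point $p$, and $v(p)$ the number of $F_p$-orbits of directions at $p$. Gaboriau and Levitt [GaL] prove that
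$$\sum_p\bigl(2\operatorname{rank}F_p+v(p)-2\bigr)\le 2r-2,$$
where $p$ runs over the orbits of branch points. Each summand is at least $v(p)/3$. Hence every $F_p$ has rank at most $r-1$, and there are at most $6r-6$ orbits of directions at branch points.

The next lemma uses a standard argument with directions; compare Kapovich and Lustig [KL] for free actions.

**Lemma 2.3.** *Suppose $T$ has trivial arc stabilizers, and $H\le\mathrm{Out}(F)$ preserves $T$ up to scale. Then a finite index subgroup of $H$ maps to $\mathrm{Aut}(F_{r-1})^{6r-6}$ with abelian kernel.*

*Proof.* Let $H_0$ be the subgroup preserving every $F$-orbit of directions at branch points. An isometry that fixes a direction fixes an arc in that direction, so directions have trivial stabilizers in $F$. Thus for each direction $d$ at a branch point $p$, every $\phi\in H_0$ has a unique lift $\Phi_d$ whose homothety fixes $d$. The map $\phi\mapsto\Phi_d|_{F_p}$ is a homomorphism to $\mathrm{Aut}(F_p)$, which embeds in $\mathrm{Aut}(F_{r-1})$.

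Choose one $p$ from each orbit of branch points, and representatives $d_1,\dots,d_{v(p)}$ of the orbits of directions at $p$. Let $K$ be the kernel of the product of the resulting homomorphisms. For $\phi\in K$ we have $\Phi_{d_i}=\mathrm{ad}_{c_i}\Phi_{d_1}$ with $c_i$ in the center of $F_p$. The elements $c_i$ and the scale factor define a homomorphism from $K$ to an abelian group. We show that it is injective.

Suppose $\phi$ is in its kernel. Then at every branch point some lift of $\phi$ fixes all directions. Let $\Phi$ be such a lift at a branch point $p$, and let $X$ be the fixed subtree of the isometry $h_\Phi$. Suppose $y\notin X$, and let $q$ be the point of $X$ closest to $y$. The direction from $q$ to $y$ is not fixed, so $q\ne p$. The direction from $q$ to $p$ is fixed, so $q$ has at least three directions. Now $\Phi$ and the lift fixing all directions at $q$ fix a common direction. They are therefore equal, a contradiction. So $X=T$ and $\Phi$ is the identity. ∎

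### 2.2. Keeping track of colors

**Definition 2.4.** A *commuting family* in a group $H$ is a finite graph $\Gamma$ with an element $g_v\in H$ for each vertex, such that adjacent elements commute. It is *solvable* if for some $m\ge1$ the elements $g_v^m$ generate a solvable group. A coloring of the vertices, not necessarily proper, is *good* if every connected monochromatic subfamily is solvable. Let $\kappa(H)$ be the least $N\leq\infty$ such that every commuting family in $H$ has a good coloring with $N$ colors.

The following properties are immediate.

1. Replacing the elements of a family by positive powers does not change which colorings are good. So $\kappa$ is unchanged on passing to a finite index subgroup.
2. If $H\to Q$ has solvable kernel, then $\kappa(H)\le\kappa(Q)$.
3. $\kappa(H\times H')\le\kappa(H)\kappa(H')$.
4. If a family is colored with $N$ colors, and each monochromatic component has a good coloring with $N'$ colors, then the family has a good coloring with $NN'$ colors.

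By the last property we may color in stages. After each stage we restrict attention to one monochromatic component.

## 3. Outer automorphisms

### 3.1. Representatives and laminations

Every outer automorphism has a *rotationless* power. A rotationless $\phi$ is represented by a *completely split relative train track map*, or CT, $f:G\to G$ [FH]. We write $G_s$ for the filtration elements, $H_s$ for the strata, and $f_\#$ for $f$ followed by tightening. Conjugacy classes are identified with circuits.

An exponentially growing stratum $H_s$ has a primitive transition matrix with Perron–Frobenius eigenvalue $\lambda_s>1$. Give its edges their eigenvector lengths, give all other edges length zero, and write $|\cdot|_s$ for the resulting length. A path in $G_s$ is *$s$-legal* if it makes no illegal turn in $H_s$. If such a path is cut into edges of $H_s$ and maximal subpaths in $G_{s-1}$, there is no cancellation between the $f^k_\#$-images of the pieces. Its image under $f_\#$ is again $s$-legal, and is $\lambda_s$ times as long [BH, Lemma 5.8].

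The exponentially growing strata correspond to the elements of the finite set $\mathcal L(\phi)$ of *attracting laminations*. The paths $f^k_\#(e)$, for $e$ an edge of $H_s$, are called *tiles*. A generic leaf of the corresponding lamination contains every tile, and each of its finite subpaths lies in a tile [BFH00, §3.1]. A conjugacy class is *attracted* to $\Lambda$ if each finite subpath of a generic leaf occurs in all of its sufficiently high iterates. Let $\mathcal N_\phi(\Lambda)$ be the set of classes that are not attracted. We use the following facts.

- **(L1)** There is a homomorphism $\mathrm{PF}_\Lambda:\mathrm{Stab}(\Lambda)\to\mathbb R$ such that $\mathrm{PF}_\Lambda(\theta)>0$ exactly when $\Lambda\in\mathcal L(\theta)$ [BFH00, §3.3].
- **(L2)** If $\phi$ and $\phi^{-1}$ are rotationless, there is a bijection $\Lambda^+\mapsto\Lambda^-$ from $\mathcal L(\phi)$ to $\mathcal L(\phi^{-1})$ with $\mathcal N_\phi(\Lambda^+)=\mathcal N_{\phi^{-1}}(\Lambda^-)$ [HM, Theorem F]. We call $\{\Lambda^+,\Lambda^-\}$ a *dual pair*.
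- **(L3)** Suppose $\Lambda$ corresponds to $H_s$. Up to orientation there is at most one indivisible Nielsen path $\rho$ of height $s$, and it has an illegal turn in $H_s$. Every circuit in $\mathcal N_\phi(\Lambda)$ is a concatenation of edges outside $H_s$ and copies of $\rho^{\pm1}$ [HM, Part III, §1].
- **(L4)** Let $C$ be the component of $G_s$ containing an exponentially growing stratum $H_s$. Let $B$ be the union of the noncontractible components of $C\cap G_{s-1}$. Then the difference of Euler characteristics $\chi(B)-\chi(C)$ is at least $2$ if $B\ne\emptyset$, and at least $1$ if $B=\emptyset$ [BFH00, Corollary 3.2.2].

By (L3), the $s$-legal subpaths of circuits in $\mathcal N_\phi(\Lambda)$ have uniformly bounded $s$-length.

### 3.2. Dehn twists and star trees

Suppose $\phi$ has infinite order and conjugacy classes grow at most linearly under $\phi$. Then a power of $\phi$ is an efficient Dehn twist in the sense of Cohen and Lustig [CL99, KLV]; see [Ber, §3.3] for a construction from an upper triangular representative. We need only the following consequence. For this power there is a simplicial $F$-tree with maximal cyclic edge stabilizers, in which each vertex stabilizer is fixed pointwise by some lift.

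**Definition 3.1.** A *star tree* is a simplicial $F$-tree with an invariant bipartition into white and black vertices, such that:

- white vertices have nonabelian stabilizers;
- black vertices have maximal cyclic stabilizers, and these are distinct for distinct vertices;
- each edge has the same stabilizer as its black endpoint.

A star tree *carries* $\phi$ if the stabilizer of each white vertex $x$ is fixed pointwise by a lift $\Phi_x$ of $\phi$. This lift is unique.

Any simplicial $F$-tree with maximal cyclic edge stabilizers gives a star tree, its *tree of cylinders* [GL11]. The white vertices are the vertices with nonabelian stabilizer, the black vertices are the fixed subtrees of edge stabilizers, and adjacency is containment. So every efficient Dehn twist is carried by a star tree.

Let $a$ be a black vertex of a star tree $R$, and $S$ a nonempty proper subset of its finitely many neighbors. Equivariantly blow up $a$ to an edge separating $S$ from the other neighbors, and collapse all the old edges. The result is a splitting, which we denote $R(a,S)$.

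Suppose $R$ carries $\phi$, and let $w_a$ generate the stabilizer of $a$. The lifts $\Phi_x$ at the neighbors of $a$ all fix $w_a$, so they differ by powers of $\mathrm{ad}_{w_a}$. The exponents give integers $n_a(x)$, defined up to a common additive constant. Now let $x=x_0,x_1,\dots,x_m=gx$ be the white vertices of the segment $[x,gx]$, and write $\Phi_{x_i}=\mathrm{ad}_{u_i}\Phi_{x_{i-1}}$. Since $\Phi_{x_{i-1}}$ fixes $u_i$, we have $\Phi_{x_i}^k=\mathrm{ad}_{u_i^k}\Phi_{x_{i-1}}^k$. Since also $\Phi_{gx}=\mathrm{ad}_g\Phi_x\mathrm{ad}_g^{-1}$, we obtain
$$\Phi_x^k(g)=u_1^{-k}\cdots u_m^{-k}\,g.\tag{3.1}$$
The differences $n_a(x)-n_a(x')$ are additive in $\phi$, and by (3.1) they determine $\phi$. So *the outer automorphisms carried by a given star tree form an abelian group*.

### 3.3. Polynomial limit trees

The limits below are due to Cohen and Lustig [CL95] in the linear case, and to Bestvina, Feighn, and Handel [BFH05] in general. We include the computation because we need its details.

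**Lemma 3.2.** *Suppose $\phi$ has infinite order and $\mathcal L(\phi)=\emptyset$. After replacing $\phi$ by a power, there are an integer $d\ge1$ and a simplicial $F$-tree $T_\phi$ with the following property. For every free simplicial action $T_0$, every subsequence of $k^{-d}T_0\phi^k$ has a further subsequence converging to $T_\phi$, with some positive edge lengths. Moreover:*

1. *If $d=1$, the edge stabilizers of $T_\phi$ are maximal cyclic, and each vertex stabilizer is fixed pointwise by a lift of $\phi$. For any star tree $R$ carrying $\phi$, every one-edge collapse of $T_\phi$ has the form $R(a,S)$.*
2. *If $d\ge2$, the edge stabilizers of $T_\phi$ are trivial.*

*Proof.* Suppose first that growth is at most linear. Pass to a power, and let $R$ be any star tree carrying $\phi$. Classes that are elliptic in $R$ are fixed by $\phi$. If $g$ is hyperbolic, apply (3.1) with $x$ on its axis. Distinct black vertices have incommensurable stabilizers. So the cancellation between cyclically consecutive nontrivial powers in (3.1) is bounded independently of $k$, and
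$$\ell_{T_0}(\phi^k g)=k\sum_i\ell_{T_0}(u_i)+O(1).$$
The limit is therefore the following tree. Replace each black vertex $a$ by a segment, attach each neighbor $x$ at position $n_a(x)\,\ell_{T_0}(w_a)$, and collapse the old edges. Its simplicial type $T_\phi$ does not depend on $T_0$. Each vertex of $T_\phi$ is the image of a nonempty set of white vertices, all with the same lift $\Phi_x$. By (3.1) this lift fixes the stabilizer of the vertex. This proves (1).

Otherwise, take a CT $f:G\to G$ for a power of $\phi$. We recall its structure from [FH, §4]. Every edge $E$ is either fixed or satisfies $f(E)=E\cdot u$, with $u$ a closed path in lower strata. The path $E\cdot u$ is *completely split*: it is a concatenation of edges, indivisible Nielsen paths, and exceptional paths, with no cancellation between their iterates. Terms of the last two kinds grow at most linearly, and cross only edges that grow at most linearly. Every circuit has a completely split iterate.

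By induction on height, the length of $f_\#^k(E)$ is comparable to a power $k^{\deg E}$. If $E$ is not fixed, $\deg E$ is one more than the largest degree of a term of $u$. Let $d\geq2$ be the largest degree of an edge. An edge $E$ of degree $d$ occurs in no suffix $u$. Hence the number $i_E(\sigma)$ of times a circuit $\sigma$ crosses $E$ is preserved by $f_\#$.

Choose an equivariant Lipschitz map $\widetilde G\to T_0$; it is a quasi-isometry. Along a subsequence, for each $E$ of degree $d$, the $T_0$-length of $f^k_\#(E)$ divided by $k^d$ converges to some $c_E>0$. Shifting $k$ by a constant changes this length by only $O(k^{d-1})$. Applying bounded cancellation to a completely split iterate of $\sigma$ gives
$$k^{-d}\ell_{T_0}(\phi^k\sigma)\longrightarrow\sum_{\deg E=d}c_E\,i_E(\sigma).$$
So we take $T_\phi$ to be $\widetilde G$ with all edges of smaller degree collapsed. ∎

Let $\mathcal S(\phi)$ be the finite set of splittings onto which $T_\phi$ collapses. The description as a limit has three consequences. First, $\mathcal S(\phi)$ does not depend on any choices and is unchanged by taking positive powers. Second, periodic conjugacy classes are elliptic in $T_\phi$. Third, any $\xi$ commuting with $\phi$ preserves the simplicial tree $T_\phi$ and permutes $\mathcal S(\phi)$; to see this, compare the limits for $T_0$ and $T_0\xi$.

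**Lemma 3.3.** *Two commuting infinite order outer automorphisms of linear growth have powers carried by a common star tree.*

*Proof.* Call them $\phi$ and $\psi$. After passing to powers, $\psi$ acts trivially on the graph $T_\phi/F$. It then restricts to an outer automorphism $\psi_V$ of each vertex group $V$. This restriction grows at most linearly, and the incident edge groups are periodic up to conjugacy in $V$.

After a further power, each $\psi_V$ is either trivial or has a tree $T_{\psi_V}$ as in Lemma 3.2(1). The incident edge groups are elliptic in this tree, so we may use it to blow up the vertex. Each $V$ is closed under taking roots in $F$, because the edge stabilizers of $T_\phi$ are. So the resulting tree has maximal cyclic edge stabilizers. Each of its vertex stabilizers is fixed pointwise by a lift of $\phi$ and by a lift of $\psi$. The tree of cylinders of its minimal subtree carries both. ∎

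## 4. Guiding examples

Bestvina, Bromberg, and Fujiwara distinguish disjoint curves using homology in finite covers. For cyclic splittings of a free group this is not enough.

**Example 4.1.** Write $F=K*\langle x\rangle$ with $K$ nonabelian, and let $w,u\in K$ be nontrivial elements that are not proper powers. The twists $x\mapsto wx$ and $x\mapsto xu$, both the identity on $K$, commute. Their splittings have vertex groups $K*\langle x^{-1}wx\rangle$ and $K*\langle xux^{-1}\rangle$. Given any finite quotient of $F$, we can choose $w$ and $u$ in its kernel, and then these vertex groups have the same image. What does separate the two splittings is a vertex group of rank two lying between their edges. We will measure the position of an edge by Euler characteristic in order to detect it.

We must also allow the splittings of commuting twists to cross at a black vertex.

**Example 4.2.** Let $F=\langle a,b,c,w\rangle$. Let $\phi$ multiply $a$ and $b$ on the right by $w$, and let $\psi$ do the same to $b$ and $c$. Both are carried by a star tree with white vertex group $V=\langle w,awa^{-1},bwb^{-1},cwc^{-1}\rangle$. The black vertex $\langle w\rangle$ has four neighbors, with stabilizers $V$, $a^{-1}Va$, $b^{-1}Vb$, and $c^{-1}Vc$. The twist $\phi$ separates the second and third from the others, while $\psi$ separates the third and fourth. These two partitions are not nested.

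## 5. Coloring splittings

Let $F'$ be the kernel of $F\to H_1(F;\mathbb Z/2)$, and let $n$ be its rank. A *wall* is a splitting $W$ of $F'$ whose quotient graph is an oriented loop. Counting signed crossings of this loop gives a primitive class $\eta_W\in H^1(F';\mathbb Z)$.

We first define the position of a wall among the walls with the same class. It plays the role of the Chillingworth invariant, which Gaster, Greene, and Vlamis [GGV] use to color homologous curves.

Fix a primitive class $\eta$, and put $K=\ker\eta$ and $M=H_1(K;\mathbb Q)$. The deck group makes $M$ a module over $\mathbb Q[t^{\pm1}]$. It is a submodule of the chain module of the infinite cyclic cover of a rose, so it is free of finite rank. Choose a basis, once for each $\eta$. Let $M_+$ be its span over $\mathbb Q[t]$ and $M_-$ its span over $\mathbb Q[t^{-1}]$.

If $\eta_W=\eta$, then $W/K$ is an oriented line. An edge of this line gives a decomposition $K=K^-*_CK^+$, where $K^-$ corresponds to the negative ray. Consider the natural map
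$$j:H_1(K^-;\mathbb Q)\longrightarrow M/M_+.$$

We claim that $j$ has finite-dimensional kernel and cokernel. Let $I\subset M$ be the image of the homology of the last vertex group of the ray. It is finite-dimensional, and its translates span $M$. The image of $H_1(K^-;\mathbb Q)$ in $M$ is $\sum_{i\ge0}t^{-i}I$, which therefore lies between $t^{-m}M_-$ and $t^mM_-$ for some $m$. The map $H_1(K^-;\mathbb Q)\to M$ has kernel of dimension at most one, by Mayer–Vietoris. The claim follows, so $j$ has an index $\dim\ker j-\dim\operatorname{coker}j$.

Suppose we enlarge $K^-$ to a subgroup $K^-*_CA$ of $K$, with $A$ finitely generated. Free groups have no second homology, so Mayer–Vietoris shows that the induced map on $H_1$ has index $\chi(A)-\chi(C)$. Indices add under composition, so
$$\text{the index of } j\text{ increases by }\chi(C)-\chi(A).\tag{5.1}$$
In particular, moving to the next edge of $W/K$ increases the index by $-\chi(F')=n-1$. Define the *position* of $W$ to be the index of $j$ modulo $n-1$.

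The *color* of a wall consists of the rank of its edge group, the class $\eta_W$ modulo $3$, and its position. There are finitely many colors.

**Lemma 5.1.** *Compatible walls of the same color are equal.*

*Proof.* Reversing the orientation of a wall changes its class modulo $3$. So if the walls are distinct, they have a common refinement with two edges, both nonseparating. The quotient graph is a rose or a bigon. In a rose the two classes are independent modulo $3$. Hence the graph is a bigon, its edges are oriented coherently, and the integral classes agree.

Let $A$ and $B$ be the vertex groups and $C$ one of the edge groups. If $A$ had the same rank as $C$, it would equal both incident edge groups, and the walls would coincide. The same holds for $B$. So $\chi(C)-\chi(A)$ and $\chi(C)-\chi(B)$ are positive integers with sum $n-1$. By (5.1) the two positions differ by one of these integers, which is a contradiction. ∎

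Let $T$ be a splitting of $F$ and $e$ an oriented edge of $T$. Collapse all edges outside the $F'$-orbit of $e$, and call the resulting $F'$-tree $T[e]$.

**Lemma 5.2.** *The tree $T[e]$ is a wall, and it determines $T$.*

*Proof.* We first find a subgroup $F_1$, with $F'\le F_1\le F$, such that $T/F_1$ is a circle. If $T/F$ is a loop, take $F_1=F$. Otherwise $F=A*_CB$, where $A$ and $B$ have larger rank than $C$. Some homomorphism $F\to\mathbb Z/2$ then kills $C$ and is nontrivial on both $A$ and $B$. Take $F_1$ to be its kernel.

An element of $F_1$ winding once around the circle has its square in $F'$. So some edge of $T/F'$ is nonseparating. The group $F/F'$ permutes the edges of $T/F'$ transitively, so all of them are.

For $g\in F'$, the sum $\sum_{x\in F/F'}\ell_{T[e]}(x^{-1}gx)$ is a fixed positive multiple of $\ell_T(g)$. Hence $T[e]$ determines $\ell_T$ up to scale. ∎

Choose an oriented edge $e_T$ in each splitting $T$ of $F$, and give $T$ the color of $T[e_T]$.

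**Theorem 5.3.** *Suppose the splittings $T$ and $T'$ have the same color. If they are compatible, or if both have the form $R(a,S)$ for the same star tree $R$, then $T=T'$. In particular, the compatibility graph of splittings has finite chromatic number.*

*Proof.* By the last two lemmas, it suffices to show that the walls $T[e_T]$ and $T'[e_{T'}]$ are compatible. This is clear if $T$ and $T'$ are.

In the second case, write $W(a,S)$ for the wall obtained by blowing up only the $F'$-orbit of $a$, with the new edge pointing toward $S$. Let $\eta(a,S)$ be its class. Counting crossings gives $\eta(a,S)=\sum_{x\in S}\eta(a,\{x\})$. Our walls have the form $W(a,S)$ and $W(a',S')$.

If $a$ and $a'$ lie in different $F'$-orbits, both blow-ups can be made at once. Otherwise we may take $a=a'$, and both can again be made at once if one of $S,S'$ contains the other.

In the remaining case, $S\setminus S'$ and $S'\setminus S$ are nonempty and disjoint, and
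$$\eta(a,S\setminus S')\equiv\eta(a,S'\setminus S)\pmod 3.$$
These two sets define walls, by Lemma 5.2. Blowing up along both gives a graph with two nonseparating edges that point away from a common vertex. This graph is not a coherently oriented bigon. As in Lemma 5.1, the classes cannot be congruent, so this case does not occur. ∎

**Proposition 5.4.** *A commuting family of at most linearly growing elements of $\mathrm{Out}(F)$ has a good coloring with a bounded number of colors.*

*Proof.* Use one color for the elements of finite order. Color every other element $\phi$ by the set of colors occurring in $\mathcal S(\phi)$.

Suppose $\phi$ and $\psi$ are adjacent and have the same color. By Lemmas 3.3 and 3.2(1), all members of $\mathcal S(\phi)\cup\mathcal S(\psi)$ come from one star tree. Theorem 5.3 gives $\mathcal S(\phi)=\mathcal S(\psi)$.

So the limit trees in a monochromatic component all have the same elliptic elements. Fix one of them, $T_\phi$. Its vertex groups are finitely generated, so they are elliptic in all the others. By Lemma 3.2(1), its tree of cylinders carries a power of every element of the component. These powers commute. ∎

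**Proposition 5.5.** *A commuting family of polynomially growing elements of degree at least two has a coloring with a bounded number of colors such that, in each monochromatic component, the sets $\mathcal S(\phi)$ share a free splitting.*

*Proof.* For each element $\phi$, choose a member of $\mathcal S(\phi)$ and use its color. Let $\phi$ and $\psi$ be adjacent, with chosen splittings $T$ and $T'$. Some power $\phi^m$ fixes $T'$. Choose a free simplicial action $T_0$ refining $T'$. Then every $T_0\phi^{mk}$ refines $T'$, so the limit $T_\phi$ is compatible with $T'$. Thus $T$ and $T'$ are compatible. If they have the same color, they are equal by Theorem 5.3. ∎

## 6. Coloring laminations

For exponential growth we color a lamination by the homology of its nonattracted classes. We then pass from a common lamination to a common tree.

**Lemma 6.1.** *If $\phi$ and $\theta$ are commuting rotationless elements and $\Lambda\in\mathcal L(\phi)\cap\mathcal L(\theta)$, then $\mathcal N_\phi(\Lambda)=\mathcal N_\theta(\Lambda)$.*

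*Proof.* Since $\theta$ fixes $\Lambda$ and commutes with $\phi$, it preserves $\mathcal N_\phi(\Lambda)$. By (L3), a sufficiently long tile occurs in no member of this set. So no member is attracted to $\Lambda$ under $\theta$. The reverse inclusion is symmetric. ∎

Let $F''$ be the kernel of $F\to H_1(F;\mathbb Z/3)$, and let $D=3^r$ be its index. The *color* of a set $\mathcal N$ of conjugacy classes is the subspace of $H_1(F'';\mathbb Z/2)$ spanned by the elements of $F''$ whose classes lie in $\mathcal N$.

**Lemma 6.2.** *If $\theta$ is rotationless, the sets $\mathcal N_\theta(\Lambda)$ for distinct $\Lambda\in\mathcal L(\theta)$ have distinct colors.*

*Proof.* Take a CT for $\theta$, and let the two laminations correspond to $H_s$ and $H_{s'}$ with $s<s'$. Call the colors $U$ and $U'$. Use hats for preimages in the cover of $G$ corresponding to $F''$. Let $\pi$ be the map that restricts a mod $2$ cycle in $\widehat G$ to the edges of $\widehat H_s$.

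By (L3), $\pi(U)$ lies in the span of the restrictions of the lifts of $\rho$. So $\dim\pi(U)\le D$.

No circuit of $G_s$ is attracted to the lamination of $H_{s'}$, so $U'$ contains $H_1(\widehat G_s;\mathbb Z/2)$. Take $B$ and $C$ as in (L4). Put $e=\chi(B)-\chi(C)$ and let $m$ be the number of components of $B$. Then $m\le e+1$. Each component of $B$ has nonzero image in $H_1(F;\mathbb Z/3)$, so $\widehat B$ has at most $mD/3$ components. Therefore
$$\dim\pi(U')\ \ge\ b_1(\widehat C)-b_1(\widehat B)\ =\ De+b_0(\widehat C)-b_0(\widehat B)\ \ge\ D\Bigl(e-\frac m3\Bigr)+1.$$
If $m=0$ then $e\ge1$. If $m>0$ then $e\ge2$ and $e-m/3\ge(2e-1)/3\ge1$. In both cases $\dim\pi(U')>D$, so $U\ne U'$. ∎

For a rotationless, exponentially growing $\phi$, choose a CT $f:G\to G$. Let $\lambda$ be the largest eigenvalue of a stratum, and let $H_s$ be the highest stratum with this eigenvalue. Call the corresponding lamination $\Lambda_\phi$. The next lemma is a form of the usual construction of an attracting tree [BFH97, GJLL].

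**Lemma 6.3.** *There is a very small tree $T_\phi$ with the following properties.*

1. *$T_\phi\phi=\lambda T_\phi$, and every class in $\mathcal N_\phi(\Lambda_\phi)$ is elliptic in $T_\phi$.*
2. *If $Y$ is a very small tree in which every circuit of $G_{s-1}$ is elliptic, then $\lambda^{-k}Y\phi^k\to c(Y)\,T_\phi$ for some $c(Y)\ge0$.*
3. *We have $c(Y)>0$ exactly when generic leaves of $\Lambda_\phi$ have unbounded image under an equivariant Lipschitz map $\widetilde G\to Y$. This condition depends only on $Y$ and $\Lambda_\phi$.*

*Proof.* Let $Y$ be as in (2). The fundamental group of each component of $G_{s-1}$ fixes a point of $Y$. So there is an equivariant map $h:\widetilde G\to Y$, linear on edges, that collapses every edge of height less than $s$. For an edge path $\alpha$, let $Y(\alpha)$ be the distance between the $h$-images of the endpoints of a lift.

By the choice of $s$, there is $\mu$ with $1<\mu<\lambda$ such that the $f^k$-image of any edge crosses $O(\mu^k)$ edges of height greater than $s$. It crosses $O(\lambda^k)$ edges of height $s$.

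*Step 1: Legal paths.* Let $P$ be the transition matrix of $H_s$, with rows recording the images of edges. Let $x_k$ be the vector with entries $\lambda^{-k}Y(f^k_\#e)$, for $e$ an edge of $H_s$. The tile $f^m_\#(e)$ consists of $O(\lambda^m)$ edges of $H_s$ and subpaths in $G_{s-1}$. Applying $f^k_\#$ and bounded cancellation for $h$ gives
$$x_{k+m}=(P/\lambda)^m x_k+O(\lambda^{-k}),$$
uniformly in $m$. The matrices $(P/\lambda)^m$ converge to a positive projection $\Pi$ onto the Perron–Frobenius line. Hence $x_k$ converges to a vector $x=c\,(|e|_s)_e$ with $c\geq0$, and $x=\Pi x_k+O(\lambda^{-k})$. Put $c(Y)=c$. For every $s$-legal path $\alpha$ we then have
$$\lambda^{-k}Y(f^k_\#\alpha)\longrightarrow c\,|\alpha|_s.$$

If $c>0$, the tiles have unbounded $Y$-length. If $c=0$, then $\Pi(\lambda^kx_k)$ is bounded. Since $\Pi$ is positive, the tiles have bounded $Y$-length, and generic leaves have bounded image by bounded cancellation. Changing the marked graph or the map moves the image of a line a bounded distance. This proves (3).

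*Step 2: Circuits.* Call a path a *piece* if it is $s$-legal or is a single edge of height greater than $s$. Straighten $h\tilde f^k$ on each edge. The resulting map to $Y\phi^k$ has Lipschitz constant $O(\lambda^k)$, and hence cancellation constant $O(\lambda^k)$. So if a circuit $\tau$ is a concatenation of $p$ pieces, Step 1 gives
$$\limsup_{k\to\infty}\bigl|\lambda^{-k}\ell_Y(\phi^k\tau)-c\,|\tau|_s\bigr|\le Cp,$$
with $C$ independent of $\tau$.

Under $f_\#$, a legal piece remains one piece, and a higher edge becomes a bounded number of pieces. Tightening only shortens pieces. So for a fixed circuit $\sigma$, the circuit $f^m_\#\sigma$ has $O(\mu^m)$ pieces. Taking $\tau=f^m_\#\sigma$, we find that every accumulation point of $\lambda^{-k}\ell_Y(\phi^k\sigma)$ is within $O((\mu/\lambda)^m)$ of $c\lambda^{-m}|f^m_\#\sigma|_s$. Letting $m\to\infty$ shows that the sequence converges.

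*Step 3: The tree.* Apply this to the simplicial tree with length function $|\cdot|_s$, for which $c=1$. We see that
$$\ell(\sigma)=\lim_m\lambda^{-m}|f^m_\#\sigma|_s$$
exists, and that the limit for a general $Y$ is $c(Y)\ell$. A long tile crosses some edge of $H_s$ twice in the same direction, and so yields an $s$-legal circuit on which $\ell$ is positive. Thus $\ell$ is the length function of a very small tree $T_\phi$, and $T_\phi\phi=\lambda T_\phi$.

Finally, if $\sigma\in\mathcal N_\phi(\Lambda_\phi)$, then by (L3) the pieces of $f^m_\#\sigma$ have uniformly bounded $s$-length. So $|f^m_\#\sigma|_s=O(\mu^m)$ and $\ell(\sigma)=0$. ∎

**Proposition 6.4.** *A commuting family of exponentially growing elements has a coloring with a bounded number of colors with the following property. For each monochromatic component there is a tree with trivial arc stabilizers that a power of every element preserves up to a scale factor different from $1$.*

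*Proof.* Pass to powers so that every element and its inverse are rotationless, and every element fixes all attracting and repelling laminations of its neighbors. Color $\phi$ by the color of $\mathcal N_\phi(\Lambda_\phi)$. Let $\Lambda_\phi^-$ be the lamination dual to $\Lambda_\phi$.

Suppose $\phi$ and $\psi$ are adjacent and have the same color. The four laminations $\Lambda_\phi,\Lambda_\phi^-,\Lambda_\psi,\Lambda_\psi^-$ define nonzero homomorphisms on the abelian group $\langle\phi,\psi\rangle$, by (L1). Choose an element $\theta$ on which none of them vanishes, with $\theta^{\pm1}$ rotationless. All four laminations then lie in $\mathcal L(\theta)\cup\mathcal L(\theta^{-1})$. By Lemma 6.1 and (L2), their nonattracted sets for $\theta^{\pm1}$ all have the same color. By Lemma 6.2 and (L2), they lie in a single dual pair of $\theta$. Since $\Lambda_\phi\ne\Lambda_\phi^-$ and $\Lambda_\psi\ne\Lambda_\psi^-$, we conclude that
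$$\{\Lambda_\phi,\Lambda_\phi^-\}=\{\Lambda_\psi,\Lambda_\psi^-\}.$$
So at most two laminations occur as $\Lambda_\phi$ in a monochromatic component. After a further coloring with two colors, only one occurs. Call it $\Lambda$.

Let $\phi$ and $\psi$ be adjacent in such a component. By Lemma 6.1 they have the same nonattracted set $\mathcal N$, and both preserve it. Every class in $\mathcal N$ is elliptic in $T_\phi$ and in $T_\phi\psi$. So Lemma 6.3(2) applies to these trees, for both $\phi$ and $\psi$. Applied to $\phi$, it gives
$$T_\phi\psi=\lambda^{-k}(T_\phi\psi)\phi^k\longrightarrow c(T_\phi\psi)\,T_\phi,$$
so $\psi$ preserves $T_\phi$ up to scale. Also $c(T_\phi)=1$, so generic leaves of $\Lambda$ are unbounded in $T_\phi$. Applied to $\psi$, Lemma 6.3 now shows that the trees $T_\phi\psi^k$ converge projectively to $T_\psi$. Hence $T_\phi$ and $T_\psi$ agree up to scale.

This tree is therefore common to the whole component. It has trivial arc stabilizers by Lemma 2.2. ∎

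## 7. Right-angled Artin subgroups have bounded chromatic number

The induction alternates between $\mathrm{Out}$ and $\mathrm{Aut}$, so we present it as two lemmas. We use the theorem that solvable subgroups of $\mathrm{Out}(F_r)$ are virtually abelian [BFH04]. It also applies to $\mathrm{Aut}(F_r)$, which embeds in $\mathrm{Out}(F_{r+1})$ by $\Phi\mapsto\Phi*\mathrm{id}$.

**Lemma 7.1.** *If $\kappa(\mathrm{Aut}(F_{r-1}))$ is finite, then so is $\kappa(\mathrm{Out}(F_r))$.*

*Proof.* Color a commuting family according to whether growth is at most linear, polynomial of higher degree, or exponential. Proposition 5.4 handles the first type. For the other two, Propositions 5.5 and 6.4 reduce us, after a bounded coloring and passage to powers, to a family that projectively preserves a tree with trivial arc stabilizers. By Lemma 2.3 and Section 2.2, such a family has a good coloring with at most $\kappa(\mathrm{Aut}(F_{r-1}))^{6r-6}$ colors. ∎

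**Lemma 7.2.** *If $\kappa(\mathrm{Aut}(F_{r-1}))$ is finite, then so is $\kappa(\mathrm{Aut}(F_r))$.*

*Proof.* Let $(\Phi_v)$ be a commuting family, with outer classes $\phi_v$. Using Lemma 7.1, after a bounded coloring and passage to powers we may assume that:

- the graph is connected;
- the $\phi_v$ generate an abelian group and have the same growth type;
- either every $\mathrm{Fix}(\Phi_v)$ is nonabelian, or no positive power of any $\Phi_v$ has a nonabelian fixed subgroup.

*Case 1: No power has a nonabelian fixed subgroup.* The centralizer of a power of $\Phi_v$, within the group generated by the family, has abelian image in $\mathrm{Out}(F)$. Its intersection with $\mathrm{Inn}(F)$ is cyclic or trivial. So it is solvable, hence virtually abelian. It follows that having commuting powers is transitive on the family. The graph is connected, so the family is solvable.

*Case 2: The fixed subgroups are nonabelian and growth is at most linear.* Pass to powers so that each $\phi_v$ is trivial or carried by a star tree. If $\phi_v$ is trivial, so is $\Phi_v$. Otherwise, two noncommuting elements of $\mathrm{Fix}(\Phi_v)$ generate a subgroup that is elliptic in $T_{\phi_v}$. This subgroup is fixed by the lift at some white vertex, and that lift must be $\Phi_v$. By (3.1), every word grows at most linearly under $\Phi_v$. So the elements $\Phi_v*\mathrm{id}$ grow at most linearly in $\mathrm{Out}(F_{r+1})$. Proposition 5.4, whose proof does not use the induction, gives a bounded good coloring.

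*Case 3: The fixed subgroups are nonabelian and growth is superlinear.* After another bounded coloring and passage to powers, the $\phi_v$ projectively preserve a common tree $T$ from Proposition 5.5 or 6.4. In both situations every element of $\mathrm{Fix}(\Phi_v)$ is elliptic in $T$. Since arc stabilizers are trivial, $\mathrm{Fix}(\Phi_v)$ fixes a unique point $q_v$. If $u$ is equal or adjacent to $v$, then $\Phi_u$ preserves $\mathrm{Fix}(\Phi_v)$, so $h_{\Phi_u}$ fixes $q_v$.

For exponential growth, $h_{\Phi_u}$ has ratio different from $1$ and so has at most one fixed point. Hence $q_u=q_v$ for adjacent vertices.

For polynomial growth, $T$ is a free splitting and $h_{\Phi_u}$ fixes the segment $[q_u,q_v]$. Suppose this segment contains two edges $e$ and $ge$. Then $\Phi_u(g)e=ge$, so $g\in\mathrm{Fix}(\Phi_u)$ and $g$ fixes $q_u$. This is impossible, since the two edges are at different distances from $q_u$. So $q_u$ and $q_v$ are equal or adjacent in $T$. We color $v$ by the class of $q_v$ in the bipartition of $T$.

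In either situation we are reduced to a family in which all the $q_v$ equal a single point $q$. The group generated by the family then maps to $\mathrm{Out}(F)\times\mathrm{Aut}(F_q)$. This map is injective because $F_q$ is nonabelian. The image in the first factor is abelian, and $F_q$ has rank at most $r-1$. So $\kappa(\mathrm{Aut}(F_{r-1}))$ further colors suffice. ∎

**Theorem 1.2.** *For every $r\ge2$ there is an $N$ such that $\mathrm{Out}(F_r)$ can be partitioned into $N$ sets, on each of which having commuting powers is a transitive relation. If $A(\Gamma)$ embeds in $\mathrm{Out}(F_r)$, then $\Gamma$ has chromatic number at most $(2r-3)N$. In particular, there are graphs of arbitrarily large girth whose right-angled Artin groups do not embed in $\mathrm{Out}(F_r)$.*

*Proof.* The group $\mathrm{Aut}(F_1)$ is finite, so Lemmas 7.1 and 7.2 show by induction that $N=\kappa(\mathrm{Out}(F_r))$ is finite.

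Given a finite subset of $\mathrm{Out}(F_r)$, join two elements when they have commuting powers. After raising all elements to a common power this is a commuting family, so it has a good coloring with $N$ colors. Solvable subgroups are virtually abelian, so every monochromatic component is a complete graph. Thus the relation is transitive on each color class. Transitivity is a condition on triples, so compactness of $\{1,\dots,N\}^{\mathrm{Out}(F_r)}$ gives such a coloring of the whole group.

Now suppose $A(\Gamma)\le\mathrm{Out}(F_r)$, and restrict the coloring to the vertex generators. Distinct nonadjacent generators have no commuting powers, so each monochromatic component of $\Gamma$ is a clique. A clique generates a free abelian group, so it has at most $2r-3$ vertices [CV]. Numbering the vertices within each clique refines the coloring to a proper coloring with $(2r-3)N$ colors.

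Finally, Erdős [Erd] proved that there are finite graphs whose girth and chromatic number are simultaneously as large as desired. This gives the last assertion. ∎
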